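\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{starthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\chat}{{\widehat{\mathbb C}}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\calu}{{\mathcal U}}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Neutral and Repelling Slices]{Neutral and Repelling Slices for Meromorphic Maps with Two Asymptotic Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

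\begin{abstract}
The meromorphic functions with two asymptotic values, no critical points and a marked fixed point of multiplier $\rho$ form a slice of dimension one. Chen, Jiang and Keen described this slice for $0<|\rho|<1$. We treat every $\rho\neq0$. The two Mandelbrot-like sets remain connected, as subsets of the sphere, for all $|\rho|=1$. For $|\rho|>1$ the complement of the shift locus has finitely many components, and we give the optimal bound for their number at each value of $|\rho|$. For real $\rho>1$ the shift locus is a punctured sphere with an explicit number of holes. On the other hand, there are multipliers arbitrarily close to $1$ for which it has infinitely many components.
\end{abstract}

\maketitle

\section{Introduction}

Families of holomorphic maps with two singular values are usually studied one slice at a time. One prescribes the multiplier $\rho$ of a fixed point and lets the remaining parameter vary. If $|\rho|<1$, the fixed point captures a singular value and the slice resembles the parameter plane of quadratic polynomials. Goldberg and Keen \cite{GK} analyzed rational maps of degree two in this way. Milnor \cite{Mil1} considered slices of all multipliers for rational maps with two critical points, and showed that their parabolic shift locus is a punctured disk. For neutral slices of cubic polynomials see \cite{Zak,Zh}.

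The transcendental counterpart of these families is
\begin{equation}\label{family}
f_{\rho,b}(z)=\frac{\rho}{b+\coth z},\qquad \rho\in\CC^*,\ b\in\CC .
\end{equation}
This map fixes the origin with multiplier $\rho$, has no critical points, and omits its two asymptotic values
\[ \la=\frac{\rho}{b+1},\qquad \mu=\frac{\rho}{b-1}. \]
Chen, Jiang and Keen \cite{CJK1} use $\la$ as the parameter. Their points $\la=0,\rho/2,\infty$ are our $b=\infty,1,-1$. We keep $b=\pm1$ in the slice; at these parameters one asymptotic value is infinite and $f_{\rho,b}$ is an exponential map.

The \emph{shift locus} $\cals_\rho$ is the open set of $b$ for which a single attracting fixed point attracts both $\la$ and $\mu$. We write $\calc_\rho=\CC\setminus\cals_\rho$. If $|\rho|<1$, that fixed point must be the origin, and the main theorem of \cite{CJK1} reads as follows.

\begin{starthm}[Chen--Jiang--Keen]
Let $0<|\rho|<1$. Then $\CC\setminus\{\pm1\}$ is the disjoint union of $\cals_\rho$ and two connected and full sets, one on which $\la$ is not attracted to the origin and one on which $\mu$ is not. The shift locus is conformally a punctured annulus.
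\end{starthm}

Subsequent work has described these slices in more detail. Accessibility of boundary points is studied in \cite{CJK2} and transversality at virtual centers in \cite{CJK3}, building on \cite{FK}. Astorg, Benini and Fagella \cite{ABF} reprove connectedness and fullness for $\rho=1/8$, and show that the resulting ``Tandelbrot set'' is universal. As far as we know, the global topology of the slices with $|\rho|\ge1$ has not been described. Our purpose is to remove the hypothesis $|\rho|<1$.

For $|\rho|\le1$, let $A_b$ be the part of the Fatou set attached to the origin. It is the attracting basin if $|\rho|<1$ and the parabolic basin if $\rho$ is a root of unity. Otherwise it is the union of the iterated preimages of the Siegel disk about $0$, and it is empty if there is no such disk. Set
\[ \calm_\la(\rho)=\overline{\{b:\la\notin A_b\}},\qquad \calm_\mu(\rho)=\overline{\{b:\mu\notin A_b\}}, \]
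with closures taken in $\CC$. For $|\rho|<1$ these are the two sets above, with $-1$ and $1$ added. Our first result needs no arithmetic condition on $\rho$.

\begin{starthm}[Structure Theorem for the Closed Disk]
For every $\rho$ with $0<|\rho|\le1$, the closures of $\calm_\la(\rho)$ and $\calm_\mu(\rho)$ in $\chat$ are connected. If $\rho=1$, the two sets are compact and full, they meet only at $b=0$, and the complement of their union is conformally a punctured disk. For all other $\rho$ on the unit circle they are unbounded.
\end{starthm}

When $|\rho|>1$, neither asymptotic value is tied to the origin, and the topology of the slice depends on $\rho$. Let $y_1<y_2<\cdots$ be the positive roots of $\tan y=y$, and put
\[ k(\rho)=\#\{j\ge1: 1+y_j^2<|\rho|\}. \]
Thus $k(\rho)=\sqrt{|\rho|}/\pi+O(1)$.

\begin{starthm}[Structure Theorem for Repelling Slices]
Let $|\rho|>1$ and $k=k(\rho)$.
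\begin{enumerate}[\rm(a)]
\item The set $\calc_\rho$ is compact. It has at most $2k+1$ components and at least $c\sqrt{|\rho|}$, where $c>0$ is an absolute constant.
\item If $\rho>1$ is real, then $\calc_\rho$ has exactly $2k+1$ components, each a full continuum. The shift locus is connected, and is conformally a sphere with $2k+1$ disjoint closed disks and one point removed.
\end{enumerate}
\end{starthm}

The upper bound is therefore attained on every circle $|\rho|=r>1$. In particular, $\calc_\rho$ is connected whenever $1<|\rho|\le 1+y_1^2=21.19\ldots$, and this constant is the best possible.

One would like the shift locus to be connected for all $|\rho|>1$, as it is for $|\rho|<1$ and for real $\rho>1$. This is false.

\begin{starthm}[Disconnection Theorem]
There is an open set $V\subset\{|\rho|>1\}$ with $1\in\overline V$ such that, for all $\rho$ in a residual subset of $V$, the shift locus $\cals_\rho$ has infinitely many components.
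\end{starthm}

The only result about parameter space that we take from \cite{CJK1} is the connectedness statement above. We carry it to the unit circle by radial perturbation of the multiplier, a device used for Siegel disks by Yoccoz \cite{Yoc} and Buff--Petersen \cite{BP}, and for parabolic points by McMullen \cite{McM}. For repelling slices the main tool is a canonical logarithm on the shift locus. It plays the role that the B\"ottcher coordinate has in the proof by Douady and Hubbard \cite{DH} that the Mandelbrot set is connected. The Disconnection Theorem uses a familiar argument with the fixed point index; compare \cite[\S12]{Mil2} and \cite{Buff}.

The paper has two parts. Part 1 collects the standard results we use and some computations in the family (\ref{family}). In Part 2, section~\ref{neutral} treats neutral multipliers, section~\ref{real} real multipliers and section~\ref{repelling} repelling multipliers. The Disconnection Theorem is proved in section~\ref{disconnected}. Section~\ref{conclusion} lists what remains open.

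\part{Background}

\section{Basic Dynamics}\label{basic}

We write $\DD_R$ for the disk $|z|<R$, $\HH$ for the right half plane, and $J$ for the Julia set. Below, $f$ is one of the maps (\ref{family}). We use the following facts.

\begin{enumerate}[(F1)]
\item Every cycle of immediate attracting or parabolic basins contains an asymptotic value with infinite orbit. The boundary of a Siegel disk lies in the closure of the orbits of the asymptotic values \cite[Theorem 7]{Berg}.
\item If both asymptotic values are attracted to an attracting fixed point, then every other cycle is repelling. This follows from (F1) and the expansion on the Julia set proved in \cite{RS}.
\item If $f$ has infinitely many poles, then $J$ is the closure of the prepoles \cite{BKL}. A holomorphic motion of a set extends to a continuous holomorphic motion of its closure \cite{MSS}.
\item If $f$ maps $\HH$ into itself, all orbits in $\HH$ converge to one point, the Denjoy--Wolff point. If this point is in $\HH$, it is an attracting fixed point. A fixed point $x\in i\RR$ is the Denjoy--Wolff point if and only if $|f'(x)|\le1$ \cite[Chapter 5]{Sh}.
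\item Let $u$ be harmonic and bounded above on a bounded domain. If $\limsup u\le0$ at all but countably many boundary points, then $u\le0$ \cite[Theorem 3.6.9]{Ran}.
\item If $g$ is holomorphic on a closed disk, has no fixed point on its boundary and has only simple fixed points $z_j$ inside, then
\[ \frac1{2\pi i}\oint\frac{dz}{z-g(z)}=\sum_j\frac1{1-g'(z_j)} . \]
The real part of a term is less than $1/2$ exactly when $z_j$ is repelling \cite[\S12]{Mil2}.
\end{enumerate}

\section{The family and its fixed points}

We drop $\rho$, or both parameters, from the notation when no confusion can arise. For $v\in\{\la,\mu\}$ we write $v_n(b)=f_b^n(v)$.

The map $f:\CC\to\chat\setminus\{\la,\mu\}$ is a universal covering with period $i\pi$, and
\begin{equation}\label{inverse}
f(\zeta)=p\iff e^{2\zeta}=\frac{1-p/\mu}{1-p/\la}.
\end{equation}
The identity $f_{-b}(-z)=-f_b(z)$ interchanges the roles of $\la$ and $\mu$. Hence $\cals_\rho=-\cals_\rho$ and $\calm_\mu=-\calm_\la$.

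\begin{lemma}\label{normal}
Fix $\rho$ and $v\in\{\la,\mu\}$. Let $x(b)$ be a fixed point that is holomorphic on a domain $U$. Suppose the orbit of $v$ does not land on $x$ for any $b\in U$, and does not land on $\infty$ for at least one $b\in U$. Then the $v_n$ are holomorphic on $U$ and form a normal family.
\end{lemma}

\begin{proof}
Suppose $v_n$ is meromorphic on $U$, as $v_0$ is. Then $v_n-x$ omits $i\pi\ZZ$ and is not identically $\infty$. Near a pole it would take all large values, so it has no poles. Thus $v_{n+1}$ is meromorphic and the induction continues. Normality follows from Montel's theorem.
\end{proof}

\begin{lemma}\label{large}
If $|\rho|>1$, then $\calc_\rho$ is compact. If $\rho=1$ and $|b|>2$, then both asymptotic values are in $A_b$ and their orbits stay in $|z|\le1$.
\end{lemma}

\begin{proof}
For $|z|\le1$ we have $|\coth z-1/z|\le\sum_{j\ge1}2/(\pi^2j^2-1)<1/2$. So in the coordinate $w=1/z$ the map has the form
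\[ w\mapsto (w+b+\epsilon(w))/\rho,\qquad |\epsilon(w)|<1/2\ \text{ for }|w|\ge1, \]
and the asymptotic values are $(b\pm1)/\rho$.

Let $|\rho|>1$ and $w_*=b/(\rho-1)$. The image of the disk $|w-w_*|\le|w_*|-1$, and both asymptotic values, lie within $(|w_*|+1)/|\rho|$ of $w_*$. For large $|b|$ this is less than $|w_*|-1$, so $b\in\cals_\rho$ by the Schwarz lemma.

If $\rho=1$ and $|b|>2$, the half plane $\re(w\bar b/|b|)\ge1$ contains $b\pm1$. On it, $\re(w\bar b/|b|)$ increases by more than $1$ at each step.
\end{proof}

A point $z\ne0$ is fixed by $f_b$ exactly when $z\notin i\pi\ZZ$ and $b=H(z)$, and its multiplier is then $\nu(z)$, where
\[ H(z)=\frac\rho z-\coth z,\qquad \nu(z)=\frac{z^2}{\rho\sinh^2z}. \]
Since $H'=-\rho(1-\nu)/z^2$, a fixed point with $\nu\ne1$ is locally a holomorphic function of $b$, and
\begin{equation}\label{dlog}
\frac{\partial\log\nu}{\partial b}=\frac{2z(z\coth z-1)}{\rho(1-\nu)}.
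\end{equation}

\begin{lemma}\label{arc}
For every $\rho$ and all large $x>0$, the fixed point $x$ of $f_{H(x)}$ is attracting and attracts $\la$. If $|\rho|=1$, this holds for all $x>0$.
\end{lemma}

\begin{proof}
For $b=H(x)$,
\[ f(\zeta)=\frac{x}{1+x(\coth\zeta-\coth x)/\rho}, \]
and $\la$ is obtained by replacing $\coth\zeta$ with $1$. So $\la$ and the image of the disk $|\zeta-x|\le1$ lie within $O(x^2e^{-2x})$ of $x$. This proves the first claim.

If $|\rho|=1$, then $|\nu(x)|<1$ for all $x>0$. By (F1) and (F2), $x$ attracts exactly one asymptotic value. Both alternatives are open conditions on $x$, so it is always $\la$.
\end{proof}

As $x\to\infty$, $H(x)\to-1$. Together with the theorem of Chen, Jiang and Keen, this gives:
\begin{equation}\label{known}
\text{for }0<|\rho|<1,\text{ the set }\calm_\la(\rho)\text{ is connected and contains }-1.
\end{equation}
As $x\to0$, $H(x)$ tends to $\infty$ if $\rho\ne1$ and to $0$ if $\rho=1$. So for $|\rho|=1$ the set $\calm_\la(\rho)$ contains a path from $-1$ to $\infty$ or to $0$, respectively.

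\begin{lemma}\label{neutralset}
Let $|\rho|>1$ and $\caln_\rho=H(\{|\nu|=1\})\cup\{\pm1\}$. Then $\caln_\rho$ is a compact subset of $\calc_\rho$ with at most $2k(\rho)+1$ components, none of them a point. On $\CC\setminus\caln_\rho$ the number of attracting fixed points is locally constant.
\end{lemma}

\begin{proof}
The inclusion follows from (F2). For $z=x+iy\ne0$, the equation $|\nu(z)|=1$ reads
\[ |\rho|\sinh^2x-x^2=y^2-|\rho|\sin^2y . \]
The left side is even in $x$ and increases from $0$ to $\infty$ with $|x|$. So the level set consists of the graphs $x=\pm\xi(y)$ over
\[ Y=\{y\ne0: |\rho|\sin^2y\le y^2\}, \]
where $\xi\ge0$ is continuous and vanishes at the endpoints of $Y$.

The function $\sin^2y/y^2$ decreases from $1$ to $0$ on $(0,\pi)$. On $(j\pi,(j+1)\pi)$ its only critical point is $y_j$, where its value is $1/(1+y_j^2)$. Hence $Y$ consists of $2k$ compact intervals and two rays. The level set thus consists of $2k$ closed curves and two unbounded curves. On the two ends of an unbounded curve $x\to\pm\infty$, so $H\to\mp1$. The images of these two curves, with $\pm1$ added, form one compact connected set. This proves the first claim.

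Let $W=\{z\ne0:|\nu(z)|<1\}$. On $W$ we have $H'\ne0$. If a sequence in $W$ leaves every compact subset of $W$, then a subsequence tends to $0$, or to a point where $|\nu|=1$, or has $|\re z|\to\infty$. Its $H$-images then accumulate only at $\infty$ or on $\caln_\rho$. So $H|_W$ is a proper local homeomorphism over $\CC\setminus\caln_\rho$, which proves the second claim.
\end{proof}

\part{The structure of the slices}

\section{Neutral multipliers}\label{neutral}

In this section $|\rho|=1$, $\calm=\calm_\la(\rho)$ and $\calu=\CC\setminus\calm$. The plan is as follows. We show that a loop in $\calu$ still avoids $\calm_\la(r\rho)$ when $r$ is slightly less than $1$. By (\ref{known}), the orbit of $\la$ then has no poles on one side of the loop. The maximum principle shows that this side lies in $\calu$.

\subsection{Radial perturbation}

\begin{lemma}\label{parabolic}
Let $\rho$ be a root of unity. There is a finite set $Z$, equal to $\{0\}$ if $\rho=1$, with the following property. If $b_0\notin Z$ and $\la\in A_{b_0}$, there are a neighborhood $B\subset\calu$ of $b_0$ and $r_0<1$ such that the orbit of $\la$ under $f_{r\rho,b}$ tends to $0$, uniformly for $b\in B$ and $r_0\le r\le1$.
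\end{lemma}

\begin{proof}
Let $q$ be the order of $\rho$. For $\rho'$ near $\rho$, the terms of degrees $2,\dots,q$ are not resonant. A local change of variable, holomorphic in the parameters, brings $f_{\rho',b}$ to the form
\[ \zeta\mapsto\rho'\zeta\big(1+a\zeta^q+O(\zeta^{q+1})\big). \]
At $\rho'=\rho$ the coefficient $a$ is a polynomial in $b$; let $Z$ be its zero set. For $b\in Z$ there are at least two cycles of petals, so by (F1) both asymptotic values are finite. Hence $1\notin Z$, and $Z$ is finite. For $\rho=1$ we have $a=-b$.

Take $b$ near $b_0$ and $\rho'=r\rho$. The quantity $u=-1/(qa\zeta^q)$ transforms by
\[ u\mapsto r^{-q}\big(u+1+O(\zeta)\big). \]
So there is a uniform $R$ such that $\re u$ increases by at least $1/2$ at each step once $\re u>R$. For $(r,b)=(1,b_0)$ the orbit of $\la$ enters this region, and that is an open condition.
\end{proof}

Now suppose $\rho$ is not a root of unity, and put $Z=\emptyset$. The formal solution of $f_b\circ\psi_b(\zeta)=\psi_b(\rho\zeta)$,
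\[ \psi_b(\zeta)=\sum_{j\ge1}c_j(b)\zeta^j,\qquad c_1=1, \]
has coefficients that are polynomials in $b$. For $b\in\calu$ it maps a disk $\DD_{R(b)}$ conformally onto the Siegel disk $\Delta_b$.

\begin{lemma}\label{siegel}
Let $b_0\in\calu$ and $R'<R(b_0)$. Then $R(b)>R'$ near $b_0$, and $\psi_b(\zeta)$ is holomorphic in both variables near $\{b_0\}\times\overline{\DD}_{R'}$. There are a neighborhood $B$ of $b_0$ and $r_0<1$ such that the origin attracts $\la$ under $f_{r\rho,b}$ for $b\in B$ and $r_0\le r<1$.
\end{lemma}

\begin{proof}
For $b\in\calu$ the closure of the orbit of $\la$ lies in the Fatou set. By (F1), the orbit of $\mu$ accumulates on all of $\partial\Delta_b$, so it is infinite. Thus neither asymptotic value is $\infty$ or a prepole. By (\ref{inverse}) the prepoles move holomorphically near $b_0$, and by (F3) so does the Julia set.

It follows that a compact connected subset of $\Delta_{b_0}$ containing $0$ lies in $\Delta_b$ for $b$ near $b_0$. By the Schwarz lemma, $R(b)$ is lower semicontinuous. Koebe's theorem bounds $\psi_b$ near $\{b_0\}\times\overline\DD_{R'}$, and the first claim follows.

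Choose $R'$ so that the orbit of $\la$ at $b_0$ enters $\psi_{b_0}(\DD_{R'})$. We have $f_{r\rho,b}=rf_{\rho,b}$. Put $r=1-\epsilon$ and $\chi(\zeta)=\psi_b(\zeta)/(\zeta\psi_b'(\zeta))$. In the coordinate $\zeta$, the $M$-th iterate of $f_{r\rho,b}$ is, for fixed $M$,
\[ \zeta\mapsto\rho^M\zeta\Big(1-\epsilon\sum_{n=1}^M\chi(\rho^n\zeta)+O(\epsilon^2)\Big),\qquad|\zeta|\le R'. \]
The averages $\frac1M\sum_{n=1}^M\chi(\rho^n\zeta)$ tend uniformly to $\chi(0)=1$. Fix $M$ so that their real part exceeds $1/2$ for all $b$ near $b_0$. For small $\epsilon>0$ the $M$-th iterate then multiplies $|\zeta|$ by at most $1-M\epsilon/4$. So $\psi_b(\DD_{R'})$ is in the basin of the origin. The orbit of $\la$ enters this set when $(r,b)$ is near $(1,b_0)$.
\end{proof}

\subsection{Connectedness}

\begin{thm}\label{connected}
If $|\rho|=1$, the closure of $\calm$ in $\chat$ is connected.
\end{thm}

\begin{proof}
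Suppose not. Then some Jordan curve $\gamma\subset\calu\setminus Z$ separates this closure. Let $D$ be the component of $\chat\setminus\gamma$ that does not contain $-1$. If $\rho\ne1$, then $D$ is bounded, because $\calm$ joins $-1$ to $\infty$. If $\rho=1$, then $\calm$ is bounded by lemma~\ref{large}. In both cases $D$ meets $\calm$. We obtain a contradiction by showing that $\la\in A_b$ for all finite $b\in D$.

By lemmas~\ref{parabolic} and \ref{siegel} and compactness, $\calm_\la(r\rho)$ misses $\gamma$ for all $r<1$ close to $1$. By (\ref{known}) it misses $D$. So for these $r$ the iterates of $\la$ have no poles in $D\cap\CC$. Let $r\to1$. By induction on $n$ and Hurwitz's theorem, each $\la_n$ is holomorphic on $D\cap\CC$; it is not identically infinite because it is finite near $\gamma$. If $\infty\in D$, then $\rho=1$, and the singularity there is removable by lemma~\ref{large}. Thus the maximum principle applies to the $\la_n$ on $\overline D$.

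\smallskip
\emph{The parabolic case.} By lemma~\ref{parabolic}, $\la_n\to0$ uniformly on $\gamma$, and hence on $\overline D$. It remains to show that the orbit does not land on $0$. Suppose $\la_n(b_1)=0$. Since $\la_n$ does not vanish on $\gamma$, we have $\la_n=c(b-b_1)^d+\cdots$ with $c\ne0$. Then $\la_{n+j}=\rho^jc(b-b_1)^d+\cdots$ for all $j$, which contradicts uniform convergence to $0$.

\smallskip
\emph{The irrational case.} By lemma~\ref{siegel} and compactness, there is an $n_0$ with $\la_{n_0}(b)\in\Delta_b$ for all $b\in\gamma$. Put $\sigma(b)=\psi_b^{-1}(\la_{n_0}(b))$. Cauchy's estimates give constants $C$ and $\tau>1$ such that, on $\gamma$,
\begin{equation}\label{coeffs}
|c_j|\le C^j,\qquad |c_j\sigma^j|\le C\tau^{-j},\qquad \la_{n_0}=\sum_{j\ge1}c_j\sigma^j .
\end{equation}
Since $\la_{n_0+n}=\sum_jc_j\sigma^j\rho^{nj}$, we have
\[ \sigma=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\rho^{-n}\la_{n_0+n} \]
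uniformly on $\gamma$. So $\sigma$ extends holomorphically to $D$, and (\ref{coeffs}) holds on $D$ by the maximum principle.

Thus for $b\in D$ the series $\psi_b$ converges on a disk $\DD_R$ that contains $\sigma(b)$. The functional equation shows that the iterates of $f_b$ are locally bounded on the domain $\psi_b(\DD_R)$. This domain therefore lies in a Siegel disk about $0$, and it contains $\la_{n_0}(b)$.
\end{proof}

\section{Real multipliers}\label{real}

In this section $\rho\ge1$ is real. The real part of $\coth z$ has the sign of $\re z$. So for $\re b\ge0$ we have $f_b(\HH)\subset\HH$ and $\la\in\HH$. Likewise, for $\re b\le0$ the left half plane is invariant and contains $\mu$. Define the open set
\[ \cale=\{b\in\HH:\text{the orbit of $\mu$ enters }\HH\}. \]

Suppose $\rho>1$ and $b\in\HH$. Then $f_b(\HH)$ lies in a disk whose closure meets $i\RR$ only at the repelling point $0$. By (F4), an attracting fixed point in $\HH$ attracts all of $\HH$. Hence $\cale=\cals_\rho\cap\HH$.

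Suppose $\rho=1$. By (F4), $\HH\subset A_b$ for $\re b\ge0$, and $-\HH\subset A_b$ for $\re b\le0$. For $b\in\HH$, orbits in $A_b$ approach $0$ in the direction of $1/b$, so they enter $\HH$. Hence $\cale=\{b\in\HH:\mu\in A_b\}$.

\begin{prop}\label{escape}
The set $\cale$ is connected.
\end{prop}

\begin{proof}
The set $\cale$ contains $\{\re b>1\}$ and, by lemma~\ref{large}, all large $b\in\HH$. These parameters lie in one component. Suppose $U$ is another component. Then $U$ is bounded and lies in $0<\re b<1$.

Put $w_n=1/\mu_n$, so that
\[ w_0=\frac{b-1}\rho,\qquad w_{n+1}=\frac{b+\coth(1/w_n)}\rho . \]
We have $\re w_n<0$ for $\re b\le0$ and $\re w_n>0$ for $\re b>1$. By induction, $w_n$ is meromorphic off a closed countable set, whose complement is connected, and $w_n$ is not constant.

We claim that $w_n$ is holomorphic with $\re w_n<0$ on $U$, for all $n$. This is true for $n=0$. If it is true for $n$, then $w_{n+1}$ is holomorphic on $U$ and $\re w_{n+1}<1$. At all but countably many $b\in\partial U$ the function $w_{n+1}$ is holomorphic. At such a point either $\re b=0$ or $b\in\HH\setminus\cale$, so $\re w_{n+1}(b)\le0$. By (F5), $\re w_{n+1}\le0$ on $U$. The inequality is strict because $w_{n+1}$ is not constant.

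The claim contradicts $U\subset\cale$.
\end{proof}

\begin{proof}[Proof of the Structure Theorem for the Closed Disk]
Connectedness follows from (\ref{known}), theorem~\ref{connected} and the symmetry $\calm_\mu=-\calm_\la$. Unboundedness was noted after lemma~\ref{arc}.

Let $\rho=1$. We have seen that $\{b:\mu\notin A_b\}=\HH\setminus\cale$. By lemma~\ref{parabolic} and symmetry, its closure contains no point of $i\RR\setminus\{0\}$. By lemma~\ref{arc} its closure contains $0$. Therefore
\[ \calm_\mu=(\HH\setminus\cale)\cup\{0\},\qquad \calm_\la\cap\calm_\mu=\{0\}. \]
These sets are compact by lemma~\ref{large}. Proposition~\ref{escape} shows that the complements of $\calm_\la$, of $\calm_\mu$ and of their union are connected. The union is a continuum, so its complement in $\chat$ is conformally a disk.
\end{proof}

\section{Repelling multipliers}\label{repelling}

In this section $|\rho|>1$. We show that every component of $\calc_\rho$ meets the explicit set $\caln_\rho$ of lemma~\ref{neutralset}.

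\subsection{A logarithm on the shift locus}

For $b\in\cals_\rho$, let $\alpha=\alpha(b)$ be the attracting fixed point. Both $0$ and $\infty$ are in the Julia set $J_b$.

\begin{lemma}\label{log}
For $v\in\{\la,\mu\}$, the function
\[ Q_v(b,p)=\frac{1-p/v}{1-p/\alpha} \]
has a continuous logarithm on the set $\{(b,p):b\in\cals_\rho,\ p\in J_b\cap\CC\}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the multiplier of $\alpha$. Let $\phi$ be the Koenigs function on its basin, normalized by $\phi'(\alpha)=1$. Denote by $O(t)$ the component of $\{|\phi|<t\}$ that contains $\alpha$. Call $O(t)$ \emph{admissible} if it is simply connected and contains both $\la$ and $\mu$.

\smallskip
\emph{Admissible domains exist.} Choose $s$ so small that $\phi$ is univalent near the closure of $O(s)$, and this closure contains no asymptotic value. We also require that $|\phi(\la)|,|\phi(\mu)|\notin s|\nu|^{\ZZ}$. Put $O_n=O(s|\nu|^{-n})$. Then $O_{n+1}$ is the component of $f^{-1}(O_n)$ containing $\alpha$, and the $O_n$ exhaust the immediate basin.

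Recall that $f$ is the universal covering of $\chat\setminus\{\la,\mu\}$. Hence:
\begin{itemize}
\item if $O_n$ contains an asymptotic value, then $f^{-1}(O_n)$ is connected, and so equals $O_{n+1}$;
\item if $O_n$ is simply connected and contains at most one asymptotic value, then $O_{n+1}$ is simply connected.
\end{itemize}
By (F1) there is a least $m$ for which $O_m$ contains an asymptotic value. By the first property, the immediate basin is the whole basin, as was observed in \cite{CJK1}. So there is a least $N$ with $\la,\mu\in O_N$. By the second property, $O_N$ is admissible.

\smallskip
\emph{Definition of the logarithm.} Set
\[ L_v(b,p)=\int_\alpha^v\Big(\frac1{\zeta-p}-\frac1\zeta\Big)\,d\zeta , \]
along a path in an admissible domain. The integrand is holomorphic on the basin, and any two admissible domains are nested. So $L_v$ does not depend on the choices, and $e^{L_v}=Q_v$.

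\smallskip
\emph{Continuity.} Fix $b_0$, and keep the same $s$ for $b$ near $b_0$. At $b_0$, the choice of $s$ ensures that the orbits of $\la$ and $\mu$ avoid every $\partial O_n$. For $n<m$, the branch of $f^{-1}$ fixing $\alpha$ is defined near $\overline{O_n}$. By induction, $O_0,\dots,O_m$ are Jordan domains that move continuously with $b$, and $m$ is locally constant.

For $n\ge m$ we have $v\in O_n$ if and only if $f^{n-m}(v)\in O_m$. So $N$ is locally constant too. Take a path from $\alpha$ to $v$ in $O_N$ at the parameter $b_0$. For nearby $b$, adjust its endpoints by short segments. The new path is mapped into $O_0$ by $f_b^N$, so it lies in the admissible domain $O_N$ of $f_b$. Thus $L_v$ is continuous.
\end{proof}

\begin{prop}\label{filling}
Let $U$ be a bounded domain whose boundary consists of finitely many disjoint smooth Jordan curves in $\cals_\rho$. Suppose that $\pm1\notin\overline U$, and that $f_b$ has an attracting fixed point $\alpha(b)$ that is holomorphic near $\overline U$. Then $U\subset\cals_\rho$.
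\end{prop}

\begin{proof}
Call a function \emph{regular} if it is continuous on $\overline U$ and holomorphic in $U$. We prove by induction on $n$ that there is a set of regular functions whose values at each $b\in\overline U$ are exactly the points of $f_b^{-n}(0)$, and that these points differ from $\la$ and $\mu$. For $n=0$ we start with the function $0$.

Let $p$ be a regular function with $f_b^n(p(b))=0$. Since the origin is repelling, $p(b)\in J_b$. In particular $p\neq\alpha$, so $Q_v(b,p(b))$ is regular for $v=\la,\mu$. By lemma~\ref{log}, it is nonzero on $\partial U$ and has winding number zero along each boundary curve. The argument principle shows that it has no zeros. Thus $p\neq\la,\mu$ on $\overline U$.

The boundary curves generate the first homology of $\overline U$, so $Q_\la$ and $Q_\mu$ have regular logarithms. By (\ref{inverse}), the preimages of $p$ are the regular functions
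\[ \tfrac12(\log Q_\mu-\log Q_\la)+i\pi j,\qquad j\in\ZZ. \]
This completes the induction.

So for $b\in U$ neither asymptotic value lands on the origin. By lemma~\ref{normal}, $\{\la_n\}$ and $\{\mu_n\}$ are normal families on $U$. Near $\partial U$ they converge to $\alpha$. By Vitali's theorem they do so on all of $U$.
\end{proof}

\subsection{Counting components}

\begin{proof}[Proof of the Structure Theorem for Repelling Slices]
Compactness is lemma~\ref{large}.

\smallskip
\emph{The upper bound.} Suppose a component $K$ of $\calc_\rho$ is disjoint from $\caln_\rho$. Since both sets are compact, $K$ lies in an open and closed subset of $\calc_\rho$ that is disjoint from $\caln_\rho$. So there is a bounded domain $U\supset K$, with $\overline U\cap\caln_\rho=\emptyset$, whose boundary consists of finitely many disjoint smooth Jordan curves in $\cals_\rho$.

On $\partial U$ there is exactly one attracting fixed point. By lemma~\ref{neutralset} the same is true near $\overline U$, and this fixed point is holomorphic in $b$. Proposition~\ref{filling} gives $U\subset\cals_\rho$, a contradiction. Hence every component of $\calc_\rho$ contains a component of $\caln_\rho$. There are at most $2k+1$ of them, and none is a point.

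\smallskip
\emph{The lower bound.} Use $\la$ as the parameter. Then
\[ f(z)=\frac{\la}{1+\la(\coth z-1)/\rho}, \]
and $\mu$ is obtained by replacing $\coth z$ with $-1$. Let $j\ne0$ be an integer and $|\la-i\pi j|=1$. On the disk $|z-\la|\le1/2$, the function $\coth z$ is bounded by an absolute constant. So there is an absolute $c_0>0$ such that, if $|\la|^2\le c_0|\rho|$, both $\mu$ and the image of this disk lie in $|z-\la|\le1/4$. Such parameters are in $\cals_\rho$.

At $\la=i\pi j$ we have $f(\la)=0$, so this parameter is in $\calc_\rho$. Each $j\neq0$ with $\pi|j|+1\le\sqrt{c_0|\rho|}$ therefore gives a different component. Since $\calc_\rho$ is never empty, part (a) follows.

\smallskip
\emph{Real multipliers.} Let $\rho>1$. The open set $\cals_\rho$ contains a neighborhood of infinity, and $\cals_\rho\setminus i\RR=\cale\cup(-\cale)$. By proposition~\ref{escape}, $\cals_\rho$ is connected. Hence the components of $\calc_\rho$ are full.

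The set $\{y:\rho\sin^2y>y^2\}$ has $2k$ components containing the points $\pm y_1,\dots,\pm y_k$. For $y$ in one of these intervals, $b=H(iy)$ is imaginary and $iy$ is an attracting fixed point of $f_b$. Both half planes are invariant and meet its basin, so they lie in its basin. Thus $b\in\cals_\rho$.

The attracting fixed point of such a map is unique. So $y\mapsto H(iy)$ maps the $2k$ intervals injectively onto disjoint open intervals in $\cals_\rho\cap i\RR$. Their endpoints have a parabolic fixed point and lie in $\calc_\rho$. Choose a point $b_j$ in each of these intervals. The $b_j$ cut $i\RR$ into $2k+1$ pieces, each of which meets $\calc_\rho$.

Join $b_j$ to $\infty$ by one arc in $\cale$ and one in $-\cale$. The resulting Jordan curve avoids $\calc_\rho$, and it separates the part of $i\RR$ above $b_j$ from the part below. So $\calc_\rho$ has at least $2k+1$ components, and hence exactly that many. The conformal description follows from Koebe's uniformization of finitely connected domains, applied to $\cals_\rho\cup\{\infty\}$.
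\end{proof}

\section{Disconnected shift loci}\label{disconnected}

We construct small triangles in the slice that contain parameters of $\cals_\rho$ but are bounded by parameters of $\calc_\rho$. They appear near maps with two neutral fixed points.

\begin{definition}
A parameter $(\rho,b)$ with $|\rho|>1$ is a \emph{crossing} if $f_{\rho,b}$ has two distinct fixed points $z_1,z_2$, whose multipliers $\nu,m$ have modulus $1$ and differ from $1$, such that
\begin{enumerate}[\rm(i)]
\item $(\nu,m)$ are local coordinates on the $(\rho,b)$-space;
\item $\partial_b\log\nu$ and $\partial_b\log m$ are nonzero, and their ratio is not real.
\end{enumerate}
\end{definition}

\begin{lemma}\label{crossings}
There are crossings with $\rho$ arbitrarily close to $1$.
\end{lemma}

\begin{proof}
We start from the exponential maps $f_{\rho,1}(z)=\rho(1-e^{-2z})/2$. A nonzero point $z_2$ is fixed with multiplier $m$ exactly when
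\[ z_2=(\rho-m)/2,\qquad \rho e^{-\rho}=me^{-m}. \]
For $m=1+u$ near $1$, the second equation has the solution $\rho=1-u+\frac23u^2+O(u^3)$.

Take $m_0=e^{i\theta}$ with $\theta\ne0$ small, and let $\rho_0$ be this solution. Then
\[ |\rho_0|^2=1+\tfrac23\theta^2+O(\theta^3)>1,\qquad z_2\coth z_2=\tfrac12(\rho_0+m_0)\ne1 . \]
By (\ref{dlog}), $\partial_b\log m\ne0$ at $(\rho_0,1)$. Differentiating $\rho e^{-\rho}=me^{-m}$ shows that $\partial_\rho m\ne0$ there. So near this point the set $\{m=m_0\}$ is a graph $\rho=R(b)$.

We look for the fixed point $z_1$ far in the left half plane. Apply the implicit function theorem in the small variables $1/z$ and $e^{2z}$ to the equation $b=R(b)/z-\coth z$. It gives a holomorphic solution $b=b(z)$ that tends to $1$ as $\re z\to-\infty$. The multiplier at $z$ is
\[ \nu=\frac{4z^2e^{2z}}{R(b(z))(1-e^{2z})^2}. \]
Put $z=i\pi j-\log j+\omega$. As $j\to\infty$, $\nu$ tends to $-4\pi^2e^{2\omega}/\rho_0$, locally uniformly in $\omega$. By Hurwitz's theorem, for $\nu_0\in\{-1,i\}$ and large $j$, the equation $\nu=\nu_0$ has a simple root $z_1=i\pi j-\log j+O(1)$.

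The corresponding parameters tend to $(\rho_0,1)$. They satisfy (i), since $d\nu\ne0$ along the smooth curve $m=m_0$ and $dm\neq0$. By (\ref{dlog}),
\[ \partial_b\log\nu\sim\frac{2\pi^2j^2}{\rho_0(1-\nu_0)}, \]
while $\partial_b\log m$ tends to a nonzero limit independent of $\nu_0$. So (ii) holds for large $j$ and at least one of the two choices of $\nu_0$. Finally, $\rho_0\to1$ as $\theta\to0$.
\end{proof}

\begin{lemma}\label{triangle}
Let $(\rho_1,b_1)$ be a crossing at which $m=m_1$ is a root of unity, and let $\epsilon>0$. Every neighborhood of $\rho_1$ contains a nonempty open set of $\rho$ for which $\cals_\rho$ has a component of diameter less than $\epsilon$.
\end{lemma}

\begin{proof}
By (ii) we may use $\rho$ and $s=\log(m/m_1)$ as local coordinates, and $a=\partial_s\log\nu$ is not real at the crossing. Choose unit vectors $e_+$ and $e_-$ with
\[ \re e_+>0>\re e_-,\qquad \re(ae_\pm)>0 . \]
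Let $T$ be the triangle in the $s$-plane with vertices $0$, $\tau e_+$ and $\tau e_-$, where $\tau>0$ is small.

\smallskip
\emph{The two sides at $0$.} We claim that, for $\rho$ near $\rho_1$, every parameter on these sides has a non-repelling periodic point other than $z_1$. For $s\in[0,\tau e_-]$ we can take $z_2$.

For the other side, let $l$ be the order of $m_1$. Fix a small closed disk about $z_2$ on which $f_{\rho_1,b_1}^l$ is holomorphic and has no other fixed point. For nearby parameters, $f^l$ has a constant number $d$ of fixed points in this disk, and the integral $I$ in (F6) is bounded. If all of them were repelling, then
\[ \re I\le\re\frac1{1-e^{ls}}+\frac d2 . \]
The right side tends to $-\infty$ as $s\to0$ in the direction $e_+$. This proves the claim for small $\tau$.

\smallskip
\emph{The third side.} At $\rho=\rho_1$ we have $\log|\nu|=\re(as)+O(s^2)$. So for small $\tau$ we have $|\nu|>1$ on the third side, and this persists for $\rho$ near $\rho_1$. Fix such a $\tau$, small enough that $T$ has diameter less than $\epsilon$ in the coordinate $b$ for all $\rho$ near $\rho_1$.

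By (i), $\nu$ is not constant on $s=0$. So arbitrarily near $\rho_1$ there is an open set of $\rho$ with $|\nu|<1$ at $s=0$. For such a $\rho$, put
\[ T_\rho=\{s\in\operatorname{int}T:|\nu|<1\}. \]
At each point of $\partial T_\rho$, either $z_1$ is neutral or there are two non-repelling cycles. By (F2), $\partial T_\rho\subset\calc_\rho$. It remains to show that $T_\rho$ meets $\cals_\rho$.

\smallskip
\emph{A shift parameter inside.} The set $T_\rho$ contains a point of the imaginary axis. On a small disk $B\subset T_\rho$ about this point, $z_1$ attracts one of the asymptotic values. Let $v$ be the other one, and suppose that $B$ misses $\cals_\rho$. Then $v$ never lands on $z_1$.

On the left half of $B$, the point $z_2$ is attracting. By (F1) it attracts $v$, and the orbit of $v$ is infinite. By lemma~\ref{normal} and Vitali's theorem, $v_n\to z_2$ on all of $B$. On the right half of $B$ the point $z_2$ is repelling, so there the orbit of $v$ must land on $z_2$. For some $n$, the equation $v_n=z_2$ then holds on an uncountable set, and hence on all of $B$. This contradicts the fact that the orbit is infinite on the left half.
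\end{proof}

\begin{proof}[Proof of the Disconnection Theorem]
Let $V$ be the set of $\rho$ that occur in crossings. By lemma~\ref{crossings}, $1\in\overline V$. Near a crossing, all points of the real surface $|\nu|=|m|=1$ are crossings. By (ii), this surface projects to the $\rho$-plane by a local diffeomorphism, so $V$ is open. By (i), the points where $m$ is a root of unity are dense in the surface.

Lemma~\ref{triangle} now shows that, for each $n$, there is an open dense subset of $V$ on which $\cals_\rho$ has a component of diameter less than $1/n$. For $\rho$ in the intersection of these subsets, the open set $\cals_\rho$ has arbitrarily small components, and therefore infinitely many.
\end{proof}

\section{Concluding Remarks}\label{conclusion}

We close with some questions that our results do not settle.

\begin{itemize}
\item For $|\rho|=1$ and $\rho\ne1$ we proved that $\calm_\la(\rho)\cup\{\infty\}$ is connected. Is $\calm_\la(\rho)$ itself connected?
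\item If the origin is not linearizable for any $b$, and $\rho$ is not a root of unity, then $\calm_\la(\rho)=\CC$ and theorem~\ref{connected} gives no information. Is the bifurcation locus of every neutral slice connected in the sphere? Our argument does not reach stable components on which the Julia set carries an invariant line field, if there are any.
\item For $|\rho|>1+y_1^2$ off the positive real axis, we have bounded the number of components of $\calc_\rho$ but have not computed it. For which $\rho$ does it equal $2k(\rho)+1$?
\item For which $|\rho|>1$ is the shift locus connected?
\end{itemize}

\end{document}
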